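# Optimal time delay control of global oscillation death in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that distributed time delay can lower the threshold of oscillation death to the coupling at which inhomogeneous steady states first exist, and can make oscillation death global. For Stuart-Landau oscillators near the Hopf bifurcation, on any undirected network satisfying a lower bound on the degrees, an explicit delay distribution forces every solution to converge to a steady state. Almost every solution ends in an inhomogeneous state precisely when the largest Laplacian eigenvalue exceeds $\lambda+\omega^2/\lambda$. No choice of delays gives a lower threshold.

## Introduction

Delayed signals are a standard tool for changing the stability of a dynamical state without moving it. They stabilize periodic orbits [1] and steady states [2] of single systems, and they suppress the oscillations of coupled ones [3]. The suppression takes two forms [4,5]. In amplitude death all units settle at a common steady state. In oscillation death they settle at different values, in a symmetry-breaking state created by the coupling.

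Amplitude death is the better understood of the two. Distributed delays enlarge its parameter region [6–8], filtered signals can stabilize steady states in a similar way [9,10], and global results have been obtained by averaging [11]. Oscillation death has been related to a Turing bifurcation [12], and conditions for its onset are known for identical oscillators [13].

The closest earlier work is that of Zakharova *et al.* [14] on two Stuart-Landau oscillators, with growth rate $\lambda$ and frequency $\omega$, coupled through their real parts with strength $\varepsilon$. For $\lambda<\omega$ the inhomogeneous state is born at $\varepsilon_P=(\lambda+\omega^2/\lambda)/2$, but without delay it becomes stable only at $\varepsilon_H=\lambda/4+\omega^2/\lambda$. They showed that a discrete delay shifts this stability boundary. For $\lambda=1$, $\omega=2$ they lowered it from $4.25$ to $3.67$, whereas $\varepsilon_P=2.5$. Later studies found chimera death [15] and multi-cluster oscillation death [16] on rings, with approximate thresholds in the latter case. These results rest on local stability analysis or simulation, and without delay the steady states coexist with synchronous oscillations. They leave open how far delay can lower the threshold, and whether it can remove the competing oscillations.

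Here we answer both questions for networks of any size. We first find a coupling below which oscillation death is impossible for all delays (Result 1). Our main result is that, for $\omega\ge30\lambda$ and weighted degrees at least $4\lambda$, an explicit delay distribution produces oscillation death from almost every initial condition at every coupling above this bound (Result 2). At lower frequencies the same threshold is attained locally in networks (Result 3) and globally for two oscillators (Result 4), including the example of [14].

## Model

We study $N\ge2$ oscillators $z_j=x_j+iy_j$,

$$
\dot z_j=(\lambda+i\omega-|z_j|^2)z_j+u_j,\qquad
u_j=\sum_k a_{jk}\Big(\int_{[0,\infty)} x_k(t-\tau)\,g_{jk}(d\tau)-x_j(t)\Big),
\tag{1}
$$

with $0<\lambda\le\omega$ and bounded continuous histories. The delay distributions $g_{jk}$ are probability measures. The matrix $A=(a_{jk})$ is symmetric and nonnegative, has zero diagonal, and describes a connected network. We write $d_j=\sum_ka_{jk}$ for the degrees, $D=\operatorname{diag}(d_j)$, and $L=D-A$. The largest eigenvalue $\Lambda$ of $L$ satisfies $d_{\max}<\Lambda\le2d_{\max}$. It will be compared with

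$$
\Lambda_c=\lambda+\omega^2/\lambda .
$$

The model of [14] is the case $N=2$, $a_{12}=\varepsilon$, with a single discrete delay. There $\Lambda=2\varepsilon$.

For control we delay a fraction $\theta_{jk}=\theta_{kj}\in[0,1]$ of each signal by an exponentially distributed time of mean $T$:

$$
g_{jk}(d\tau)=(1-\theta_{jk})\,\delta_0(d\tau)+\theta_{jk}T^{-1}e^{-\tau/T}d\tau .
\tag{2}
$$

Let $w_k=T^{-1}\int_0^\infty e^{-\tau/T}x_k(t-\tau)d\tau$, and let $B$ have entries $b_{jk}=\theta_{jk}a_{jk}$. The usual linear chain reduction (see, e.g., [8]) gives

$$
u=-Lx-B(x-w),\qquad T\dot w=x-w .
\tag{3}
$$

Thus (1) becomes a polynomial system $\dot X=F(X)$ for $X=(x,y,w)\in\mathbb R^{3N}$. "Almost every" refers to Lebesgue measure on the initial values $X(0)$, and "stable" means Lyapunov stable.

We state results in the original units. In all derivations we rescale time and amplitude so that $\lambda=1$, and we put $\mu_j=1-|z_j|^2$.

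All solutions with the kernels (2) are ultimately bounded. Let $M=\max_j\{|x_j|,|y_j|,|w_j|\}$. If $|x_j|=M>0$, then $u_jx_j\le0$, so

$$
\frac{d|x_j|}{dt}\le M-M^3-My_j^2+\omega|y_j|\le M-M^3+\frac{\omega^2}{4M}.
$$

The same final bound holds for $|y_j|$ when $|y_j|=M$, and $d|w_j|/dt\le0$ when $|w_j|=M$. Hence $M$ does not increase while $M>R$, where

$$
R^2=\tfrac12\big(1+\sqrt{1+\omega^2}\,\big).
\tag{4}
$$

Now maximize $M$ over the limit set of a solution. This set is invariant, so every coordinate attaining the maximum has zero time derivative. If $w_j$ is such a coordinate, then $x_j=w_j$ is one too. The estimate above therefore bounds the maximum by $R$. Consequently each cube $M\le R'$ with $R'>R$ is forward invariant, is entered by every solution, and contains all steady states in its interior.

## The threshold that time delay cannot lower

The steady states of (1) do not depend on the delays. In a homogeneous steady state $u=0$, and hence $z=0$. Every nonzero steady state is therefore inhomogeneous.

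**Result 1.** *If $\Lambda\le\Lambda_c$, the origin is the only steady state, so oscillation death is impossible for all delay distributions. If $\Lambda>\Lambda_c$, the origin has a positive real eigenvalue for every choice of the kernels (2).*

A steady state satisfies $u=-Lx$ and $z_j=-u_j/(\mu_j+i\omega)$. Suppose $z\ne0$, so that $u\neq0$. Whenever $u_j\ne0$ we have $\mu_j<1\le\omega$, and thus $\mu_j/(\mu_j^2+\omega^2)<1/\Lambda_c$. It follows that

$$
|u|^2=|Lx|^2\le\Lambda\,x^TLx=\Lambda\sum_j\frac{\mu_ju_j^2}{\mu_j^2+\omega^2}<\frac{\Lambda}{\Lambda_c}|u|^2 ,
$$

which forces $\Lambda>\Lambda_c$.

At the origin, $s=1$ is never an eigenvalue, since the linearized equations would give $x=0$ and then $w=y=0$. Eliminating $y$ and $w$ shows that any other $s$ with $\operatorname{Re}s\ge0$ is an eigenvalue exactly when

$$
\Gamma(s)=\Big(s-1+\frac{\omega^2}{s-1}\Big)I+L+\frac{sT}{1+sT}B
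\tag{5}
$$

is singular. For real $s$ this matrix is symmetric. Its largest eigenvalue equals $\Lambda-\Lambda_c$ at $s=0$ and tends to $-\infty$ as $s\uparrow1$. For $\Lambda>\Lambda_c$ it therefore vanishes at some $s\in(0,1)$, which proves Result 1.

The value $\Lambda_c$ is the linear Turing threshold in the sense of [12,17], and for $N=2$ it gives the pitchfork $\varepsilon_P$ of [14]. Result 1 also excludes states of finite amplitude below it.

## A potential for the network

To reach the threshold we construct a Lyapunov function. Its design, an indefinite potential corrected by squared velocities, follows the idea of Brayton and Moser for nonlinear circuits [18]. The main step is to find a suitable potential for the Stuart-Landau oscillator.

Consider one node, omit its index, and define

$$
n=\mu^2+\omega^2,\qquad \rho=\omega/n,\qquad p=\omega y-\mu x,\qquad q=\omega x+\mu y .
$$

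Equation (1) reads $\dot x=u-p$, $\dot y=q$. The function

$$
S(z)=\rho\,pq+\int_1^{\mu}\Big(\frac\nu2-\frac{\omega^2(1-\nu)}{\nu^2+\omega^2}\Big)d\nu
$$

is real analytic on the whole plane and satisfies the exact identity

$$
dS=p\,dx+q\,dy-q\,\beta,\qquad
\beta=\frac{2\mu}{n}(\omega\,dx+\mu\,dy)+2\rho^2q\,d\mu .
\tag{6}
$$

To verify it, insert

$$
dp=\omega\,dy-\mu\,dx-x\,d\mu,\qquad dq=\omega\,dx+\mu\,dy+y\,d\mu,\qquad d\rho=-\frac{2\mu\rho}{n}d\mu,
$$

together with $\tfrac12\mu\,d\mu=-\mu(x\,dx+y\,dy)$. This gives

$$
\begin{aligned}
dS={}&[\rho(\omega p-\mu q)-\mu x]\,dx+[\rho(\mu p+\omega q)-\mu y]\,dy\\
&+\rho\,[\,py-qx-2\mu pq/n-\omega|z|^2\,]\,d\mu .
\end{aligned}
$$

Since $nx=\omega q-\mu p$, $ny=\omega p+\mu q$ and $py+qx=\omega|z|^2$, the three coefficients equal $p-2\mu\omega q/n$, $q-2\mu^2q/n$ and $-2\rho^2q^2$. This is (6).

For the network we write $F=(\xi,\eta,\zeta)=(\dot x,\dot y,\dot w)$, regarded as functions of $X$, and set

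$$
E=-\tfrac12x^TLx-\sum_jS(z_j).
$$

By (3), $p=u-\xi=-Lx-TB\zeta-\xi$ and $q=\eta$. Hence

$$
dE=(\xi+TB\zeta)\cdot dx-\eta\cdot dy+\sum_j\eta_j\beta_j .
\tag{7}
$$

In particular $|\nabla E|\le\text{const}\,|F|$ on bounded sets. Along solutions,

$$
\dot E=|\xi|^2-|\eta|^2+T\xi^TB\zeta+\mathcal R,\qquad
\mathcal R=\sum_j\eta_j\Big[\frac{2\mu_j}{n_j}(\omega\xi_j+\mu_j\eta_j)+2\rho_j^2q_j\dot\mu_j\Big].
\tag{8}
$$

We control the remainder $\mathcal R$ by the damping of the cubic term. View $z_j$ as a vector in $\mathbb R^2$. The Jacobian of $|z_j|^2z_j$ is the positive semidefinite matrix $H_j=|z_j|^2I+2z_jz_j^T$. Put

$$
h=\sum_j\dot z_j^TH_j\dot z_j=\sum_j\big(|z_j|^2|\dot z_j|^2+2(z_j\cdot\dot z_j)^2\big).
$$

We have $|\omega\xi_j+\mu_j\eta_j|\le\sqrt{n_j}\,|\dot z_j|$, $|q_j|\le\sqrt{n_j}\,|z_j|$, $n_j\ge\omega^2$ and $\dot\mu_j=-2z_j\cdot\dot z_j$. The $j$-th term of $\mathcal R$ is therefore at most

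$$
\frac2\omega(1+|z_j|^2)|\dot z_j|^2+\frac4\omega|z_j||\dot z_j|\,|z_j\cdot\dot z_j|
$$

in modulus, and so

$$
|\mathcal R|\le\frac2\omega\big(|\xi|^2+|\eta|^2\big)+\frac4\omega h .
\tag{9}
$$

To pass from a Lyapunov function to convergence we use a standard argument due to Łojasiewicz; see [19,20].

**Convergence criterion.** *Let $V$ be real analytic. Suppose that on a compact forward invariant set $\mathcal C$,*

$$
\dot V\le-c_1|F|^2,\qquad|\nabla V|\le c_2|F|,\qquad c_1,c_2>0 .
\tag{10}
$$

*Then every solution in $\mathcal C$ converges to a steady state. Every interior point at which $V$ attains its minimum over $\mathcal C$ is a stable steady state.*

Indeed, let $X_*$ be a limit point of the solution, or such a minimum point, and let $V_*=V(X_*)$. In both cases $V\ge V_*$ along the solution. Near $X_*$ the Łojasiewicz inequality gives $|V-V_*|^{1-\vartheta}\le\text{const}\,|\nabla V|$ for some $\vartheta\in(0,1)$. With (10) this yields

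$$
|\dot X|\le-\text{const}\,\frac{d}{dt}(V-V_*)^\vartheta
$$

while $V>V_*$, and the solution is stationary if $V=V_*$. A solution that comes sufficiently close to $X_*$ thus has arbitrarily small remaining length. Both assertions follow.

We also use the following consequence of the center-stable manifold theorem [21]. If a steady state has an eigenvalue with positive real part, the initial values converging to it form a null set, because they lie in countably many preimages of a local manifold of positive codimension. By Result 1, this applies to the origin when $\Lambda>\Lambda_c$.

## Effect of distributed time delay

**Result 2 (global oscillation death).** *Let $\omega\ge30\lambda$ and $d_j\ge4\lambda$ for all $j$. In (2) choose*

$$
T=\frac1{3\lambda},\qquad\theta_{jk}=\frac{4\lambda}{\min(d_j,d_k)} .
\tag{11}
$$

*Then every solution converges to a steady state. If $\Lambda\le\Lambda_c$, the origin is globally asymptotically stable. If $\Lambda>\Lambda_c$, a stable inhomogeneous steady state exists, and almost every solution converges to an inhomogeneous steady state.*

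There is no condition on the size of the network, its spectral gap or its largest degree. The topology enters the proof through two inequalities, valid for all $v\in\mathbb R^N$:

$$
v^T(L+B)v\ge4|v|^2,\qquad v^T(\tfrac12B-L)v\le5|v|^2 .
\tag{12}
$$

For the first, sum over links to obtain

$$
v^T(L+B)v=\sum_{j<k}\big[(a_{jk}-b_{jk})(v_j-v_k)^2+b_{jk}(v_j^2+v_k^2)\big].
$$

Here $b_{jk}\le a_{jk}$, and every row sum of $B$ is at least $4$ by (11). For the second, label each link so that $d_j\le d_k$. Then

$$
b_{jk}v_jv_k\le\tfrac54b_{jk}v_j^2+b_{jk}(v_j-v_k)^2\le5\frac{a_{jk}}{d_j}v_j^2+a_{jk}(v_j-v_k)^2 ,
$$

and summation over links gives the claim.

For $\omega\ge30$, eq. (4) gives $R^2<0.525\,\omega$. We may therefore work in the cube $\mathcal C=\{M^2\le0.525\,\omega\}$. Let $\kappa_j$ be the second component of $H_j\dot z_j$. The Cauchy-Schwarz inequality for $H_j$ gives $\kappa_j^2\le(x_j^2+3y_j^2)\,\dot z_j^TH_j\dot z_j$. On $\mathcal C$ we thus have

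$$
|\kappa|^2\le2.1\,\omega h,\qquad\text{and hence}\qquad 0.4\,\zeta\cdot\kappa\le0.8\,h+0.105\,\omega|\zeta|^2 .
\tag{13}
$$

Put $e=\xi-\zeta$. Differentiating (1) and (3) with $T=1/3$ gives $\dot\zeta=3e$, $\dot u=-L\xi-Be$ and $\dot\eta=\omega\xi+\eta-\kappa$. It follows that

$$
\begin{aligned}
\frac d{dt}\tfrac12\big(|\xi|^2+|\eta|^2\big)&=|\xi|^2+|\eta|^2-h-\xi^TL\xi-\xi^TBe,\\
\frac d{dt}(\zeta\cdot\eta)&=3e\cdot\eta+\omega\,\zeta\cdot\xi+\zeta\cdot\eta-\zeta\cdot\kappa .
\end{aligned}
\tag{14}
$$

Our Lyapunov function is

$$
V=\tfrac32E+\tfrac12\big(|\xi|^2+|\eta|^2\big)-0.4\,\zeta\cdot\eta+\tfrac16\zeta^TG\zeta,\qquad
G=2L+\tfrac12B+(0.4\,\omega-5.2)I .
\tag{15}
$$

Its last term has derivative $\zeta^TGe$. By (9), $\tfrac32|\mathcal R|\le0.1(|\xi|^2+|\eta|^2)+0.2h$. Equations (8) and (14) now give

$$
\begin{aligned}
\dot V\le{}&2.6|\xi|^2+\tfrac12\xi^TB\zeta-\xi^TL\xi-\xi^TBe-0.4\,\omega\,\zeta\cdot\xi+\zeta^TGe\\
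&-0.4|\eta|^2-1.2\,e\cdot\eta-0.4\,\zeta\cdot\eta+0.4\,\zeta\cdot\kappa-0.8h .
\end{aligned}
$$

Substitute $\xi=\zeta+e$. The choice of $G$ cancels all products of $\zeta$ with $e$, and the first line becomes

$$
(2.6-0.4\,\omega)|\zeta|^2+\zeta^T(\tfrac12B-L)\zeta+2.6|e|^2-e^T(L+B)e .
$$

Using (12) and (13) we obtain

$$
\dot V\le-(0.295\,\omega-7.6)|\zeta|^2-1.4|e|^2-0.4|\eta|^2+1.2|e||\eta|+0.4|\zeta||\eta| .
$$

Here $0.295\,\omega-7.6\ge1.25$. Moreover, $1.2|e||\eta|\le1.2|e|^2+0.3|\eta|^2$ and $0.4|\zeta||\eta|\le|\zeta|^2+0.04|\eta|^2$. Since $|F|^2\le3|\zeta|^2+2|e|^2+|\eta|^2$, we conclude that

$$
\dot V\le-0.25|\zeta|^2-0.2|e|^2-0.06|\eta|^2\le-0.06\,|F|^2\quad\text{on }\mathcal C .
\tag{16}
$$

The gradient bound in (10) follows from (7), because $V-\tfrac32E$ is a quadratic form in $F$. Every solution enters $\mathcal C$ and therefore converges to a steady state.

By (16), a minimum point of $V$ on $\mathcal C$ is a steady state. It is thus interior, and hence stable. For $\Lambda\le\Lambda_c$ it is the origin, the only steady state. For $\Lambda>\Lambda_c$ the origin is unstable and attracts only a null set, so both the minimum point and the limits of almost all solutions are inhomogeneous. This proves Result 2.

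On a regular network, $d_j=d$, the condition $\Lambda>\Lambda_c$ with $\omega\ge30\lambda$ implies $d>450\lambda$. The degree hypothesis is then automatic, and less than one percent of each signal is delayed. For two oscillators with $\lambda=1$, $\omega=30$, this lowers the threshold from $900.25$ to $450.5$ and removes all competing oscillations.

A single discrete delay $\tau$, as used in [14], cannot stabilize the synchronous mode in this way. On a regular network with $\Lambda>\Lambda_c$, the synchronous subspace is invariant and its only steady state is the origin. The characteristic equation there is $P_0(s)+P_1(s)e^{-s\tau}=0$, with

$$
P_0=(s-1)^2+\omega^2+d(s-1),\qquad P_1=-d(s-1).
$$

Zero is never a root. The function $|P_0(i\Omega)|^2-|P_1(i\Omega)|^2$ is a monic quadratic in $\Omega^2$ with constant term $\Lambda_c(\Lambda_c-2d)<0$. It has exactly one positive zero, at which it increases. The sign of this derivative is the direction in which roots cross the imaginary axis as $\tau$ grows [22], so all crossings are to the right. The roots at $\tau=0$ are $1\pm i\omega$, and the synchronous mode is therefore unstable for every $\tau$.

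## Effect of time delay at lower frequencies

For smaller $\omega/\lambda$ we delay the whole signal, $\theta_{jk}=1$, so that $B=A$. Let $A=\varepsilon A_0$ for a fixed network $A_0$, and let $\varepsilon_c$ be the coupling at which $\Lambda=\Lambda_c$.

**Result 3.** *Suppose that $d_j>2\lambda$ for all $j$ at $\varepsilon=\varepsilon_c$. For each sufficiently large $T$ there is $\delta>0$ such that, for $\varepsilon_c<\varepsilon<\varepsilon_c+\delta$, a stable inhomogeneous steady state exists and almost every solution starting near the origin converges to an inhomogeneous steady state.*

Together with Result 1, this identifies $\varepsilon_c$ as the optimal threshold over all delay distributions. The hypothesis holds on every regular network when $\omega>\sqrt3\,\lambda$, including the rings of [16]. The eigenvalue $\Lambda$ need not be simple.

We first locate the spectrum at the origin for $\varepsilon\le\varepsilon_c$ close to $\varepsilon_c$. Let $v$ be a complex unit null vector of (5), and put $\ell=v^*Lv$, $d=v^*Dv$. Multiplying $v^*\Gamma(s)v=0$ by $(s-1)(1+sT)$ gives

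$$
Ts^3+[1+T(d-2)]s^2+[T(\Lambda_c-d)+\ell-2]s+\Lambda_c-\ell=0 .
$$

Both $d-2$ and $\Lambda_c-d$ have positive lower bounds, and $0\le\ell\le\Lambda$. For large $T$ the two middle coefficients are therefore positive, with product larger than $T\Lambda_c$. By the Routh-Hurwitz criterion all roots have negative real part, except for $s=0$ when $\ell=\Lambda_c$. Fix such a $T$. The origin is then exponentially stable for $\varepsilon<\varepsilon_c$, and at $\varepsilon_c$ its only critical eigenvalue is zero.

Let $\mathcal A$ be the Jacobian at the origin for $\varepsilon=\varepsilon_c$. Its kernel consists of the vectors $X_v=(v,-\omega v,v)$ with $Lv=\Lambda_cv$. For real $v\ne0$,

$$
\sigma(v):=(1-\omega^2)|v|^2+Tv^TAv<0,
$$

because $v^TAv=v^T(D-\Lambda_cI)v<0$. Elimination in $\mathcal A(x,y,w)=X_v$ gives $(\Lambda_cI-L)x=(1-\omega^2)v+TAv$, which would imply $\sigma(v)=0$. The zero eigenvalue is thus semisimple. Solving the Lyapunov equation on the stable subspace then gives a symmetric matrix $P$ for which $P\mathcal A+\mathcal A^TP$ is negative semidefinite, with null space $\ker\mathcal A$.

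Equation (8) has the form $\dot E=F^TQF$, with $Q$ continuous in $(X,\varepsilon)$. At $(0,\varepsilon_c)$ it gives $X_v^TQX_v=\sigma(v)<0$. Hence $Q+K(P\mathcal A+\mathcal A^TP)$ is negative definite there for large $K$. Since $\dot F=F'(X)F$, the function

$$
V=E+K\,F^TPF,\qquad V(0)=0,
$$

satisfies (10) on a ball $|X|\le2r$, uniformly for $\varepsilon$ near $\varepsilon_c$.

Next we show that the origin is a strict local minimum of $V$ at $\varepsilon_c$. By Result 1, $|F|$ is bounded away from zero on the shell $r\le|X|\le2r$ for $\varepsilon\le\varepsilon_c$ near $\varepsilon_c$. Crossing the shell therefore lowers $V$ by at least some fixed $\Delta>0$. Choose a ball $U\subset\{|X|<r\}$ about the origin on which $V<\Delta$ for these $\varepsilon$.

For $\varepsilon<\varepsilon_c$, a solution starting in $U$ does exactly one of two things. It either stays in $|X|<2r$ and converges to the origin, with $V\ge0$ throughout, or it reaches $V<0$ before leaving that ball. The first alternative is open by exponential stability, and the second by continuity. Since $U$ is connected and contains the origin, only the first occurs. Thus $V\ge0$ on $U$, and by continuity this also holds at $\varepsilon_c$. A zero of $V$ in $U$ is then a local minimum, hence a steady state, and hence the origin.

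It follows that $V>b>0$ on some small sphere for all $\varepsilon$ near $\varepsilon_c$. The part of $\{V\le b\}$ inside this sphere is a compact forward invariant neighborhood of the origin, and its minimum points are interior. The convergence criterion and the instability of the origin now give Result 3.

For two oscillators we obtain more.

**Result 4.** *Let $N=2$, $\theta_{12}=1$ and $\omega>\sqrt3\,\lambda$. If $T\ge\max\{3/\lambda,\,3/(\varepsilon_P-2\lambda)\}$, the two antisymmetric steady states are exponentially stable for every $\varepsilon>\varepsilon_P$. For each $\varepsilon\in(\varepsilon_P,2\varepsilon_P)$ and all sufficiently large $T$, every solution converges to a steady state, and almost every solution converges to one of these two.*

The Jacobian $J$ of one uncoupled node has trace $4\mu-2$, lower right entry $-m$ with $m=2y^2-\mu$, and determinant

$$
c_-=n-2\mu|z|^2=3\mu^2-2\mu+\omega^2>8/3 .
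$$

At a steady state $u_1=-u_2$ and $u_j^2=(1-\mu_j)n_j$. This expression has derivative $-c_-<0$ with respect to $\mu_j$, so $\mu_1=\mu_2$ and $z_2=-z_1$. For $\varepsilon>\varepsilon_P$ there are thus exactly two nonzero steady states, those found in [14]. They satisfy

$$
2\varepsilon\mu=n,\qquad0<\mu<1,\qquad y^2=(1-\mu)\omega^2/n .
$$

Their characteristic equation splits into

$$
Ts^3+(1+aT)s^2+(cT+a\pm\varepsilon)s+c_\pm=0,
\tag{17}
$$

where

$$
a=\varepsilon+2-4\mu,\qquad
c_+=c_-+2\varepsilon m=2(1-\mu)\Big(\frac{\omega^2}{\mu}-\mu\Big)>0,\qquad
c=\tfrac12(c_++c_-).
$$

The bound on $T$ gives $aT\ge3$ and $cT>4$, while $a\pm\varepsilon>-2$. All coefficients of (17) are therefore positive, and

$$
(1+aT)(cT+a\pm\varepsilon)>2cT>Tc_\pm .
$$

The Routh-Hurwitz criterion proves the first assertion.

For the second, let $\varepsilon<2\varepsilon_P=\Lambda_c$ and regard $w$ as slow. With $w$ frozen, each node is a dissipative planar system with divergence at most $2-\varepsilon<0$. Each of its equilibria satisfies $y^2=(1-\mu)\omega^2/n$ and has Jacobian determinant $c_-+\varepsilon m$. This is positive if $m\ge0$. If $m<0$, then $0<\mu\le1$ and $n\le\Lambda_c$, so

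$$
c_-+\varepsilon m>c_-+\Lambda_cm\ge3(1-\mu)(\omega^2-\mu)\ge0 .
$$

All equilibria are thus hyperbolic sinks. Their indices sum to one, so there is exactly one. It attracts the whole plane by Bendixson's criterion and the Poincaré-Bendixson theorem. Denote its real part by $\chi(w_k)$, where $k$ is the other node.

The absorbing cube does not depend on $T$, so the theorems of Hoppensteadt [23] and Fenichel [24] for a globally attracting hyperbolic fast equilibrium apply. For large $T$, every solution is asymptotic to a solution on a slow manifold that is a graph over a square in the $w$-plane. In the time $t/T$, the vector field on this graph is $C^1$-close to

$$
w_1'=-w_1+\chi(w_2),\qquad w_2'=-w_2+\chi(w_1),
$$

whose divergence is $-2$. The flow on the graph therefore has no periodic orbits and no cycles of connecting orbits. As there are only three steady states, the Poincaré-Bendixson theorem gives convergence to one of them. The origin attracts a null set, which completes the proof of Result 4.

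For $\lambda=1$, $\omega=2$, the mean delay $T=6$ gives stable oscillation death for all $\varepsilon>2.5$. This compares with $4.25$ without delay and $3.67$ in the discrete-delay example of [14]. For each $\varepsilon$ between $2.5$ and $5$, a sufficiently large mean delay makes it global.

## Conclusions

For $\lambda\le\omega$, no delay can produce oscillation death unless the largest Laplacian eigenvalue exceeds $\lambda+\omega^2/\lambda$. Under explicit conditions on the frequency and the degrees, exponentially distributed delay attains this bound. Near the Hopf bifurcation it also excludes periodic, quasiperiodic and chaotic motion at every coupling above the threshold, in networks of any size. Almost every initial condition then leads to an inhomogeneous steady state.

The constants $30$ and $4$ in Result 2 have not been optimized, and global convergence in general networks at lower frequencies remains open. We have not treated $\lambda>\omega$, the range that contains the secondary oscillation death of [14].
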